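\documentclass[10pt]{article}
\usepackage[a4paper,centering,vscale=0.75,hscale=0.7]{geometry}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\usig}{\underline{\sigma}}
\newcommand{\osig}{\overline{\sigma}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\numberwithin{equation}{section}

\title{Ergodicity for dissipative SPDEs with singular drift on the whole
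  space: a mass gap without strict dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider the stochastic heat equation on $\R^d$ with no mass term,
  with an arbitrary non-zero maximal monotone graph $\beta$ as drift,
  and with spatially homogeneous multiplicative noise. For a bounded,
  uniformly positive noise coefficient we prove that an invariant
  measure exists if and only if $\beta$ changes sign. The invariant
  measure is then unique and exponentially mixing, in every dimension
  and however weak the noise. Differences of solutions, as well as
  spatial correlations, are dominated by those of a linear equation with
  a positive mass. These conclusions persist under small non-monotone
  perturbations, and for noise coefficients that vanish away from the
  zeros of $\beta$. The mass is obtained from the response of the
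  equation to a shift of the noise.
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper concerns the long-time behavior of the equation
\begin{equation}
  \label{eq:0}
  \partial_t u-\Delta u+\beta(u)\ni f(u)+\sigma(u)\dot W,
  \qquad u(0)=u_0,
\end{equation}
on the whole of $\R^d$, $d\geq1$. The drift $\beta$ is a maximal
monotone graph. It need not be everywhere defined, and it is subject to
no condition of growth, symmetry, continuity or strict monotonicity. The
noise is white in time and homogeneous in space, and the functions
$\sigma$ and $f$ are bounded and Lipschitz. The hypotheses are listed in
\S\ref{sec:ass}. Typical drifts are $u^3$, $\operatorname{sgn}u$, and
the subdifferential of the indicator function of $[-1,1]$, which
describes reflection between two walls. Without noise, the first relaxes
only like $t^{-1/2}$ and the last has a continuum of equilibria.

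Our main result, Theorem~\ref{thm:iff}, settles the ergodic problem for
\eqref{eq:0} when $f=0$, $\beta\neq0$ and $\inf\sigma>0$. On the space
of functions of subquadratic growth, \emph{an invariant measure exists
if and only if $\beta$ takes both signs, and in that case it is unique
and exponentially mixing}. The underlying estimate is that, for some
$m>0$, two solutions with the same noise and with initial data bounded
by $R$ satisfy
\begin{equation}
  \label{eq:intro}
  \E\abs{u(t,x)-v(t,x)}\leq Ce^{CR}\,e^{-mt}\,
  \bigl(e^{2t\Delta}\abs{u_0-v_0}\bigr)(x).
\end{equation}
Thus the noise turns every such drift into a mass. The constants $m$ and
$C$ depend on $\beta$ only through two points of its graph. For this
estimate it is enough that $\sigma\geq0$ and that the equation have no
constant solution (Corollary~\ref{cor:deg}).

On bounded domains, Marinelli and Scarpa \cite{MS} constructed invariant
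measures for monotone drifts of arbitrary growth, considered uniqueness
for superlinear drifts, and studied the associated Kolmogorov equation.
Their argument rests on the coercivity of the linear part and on a
compact embedding. Both are lost on $\R^d$, and so is the strong Feller
property \cite{SZZ}. Existence of invariant measures on the whole space
is known under various coercivity conditions \cite{AM,EH}. The most
recent result is due to Ashkarian and Tindel \cite{AT}, who treat
essentially our class of noises, with drifts of superlinear polynomial
growth, and who describe the ergodic theory in this setting as largely
open. Exponential mixing is known under \emph{strict} dissipativity,
that is, when $\beta-\kappa\,\mathrm{id}$ is monotone for some
$\kappa>0$: see \cite{DZ} for additive noise, and Shang, Zhai and Zhang
\cite{SZZ} for multiplicative white noise on the line. This hypothesis
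excludes the three examples above. With multiplicative noise, an
exponential rate appears to be new already for $\beta(u)=u^3$. The case
$\beta=0$ is different, as there can be many invariant measures
\cite{JKKM,TZ}.

More is known for gradient systems, where Gibbs measures are available
(see, e.g., \cite{BDW,BDV}). In particular, it is classical for lattice
interfaces in equilibrium that confinement or pinning creates a mass
\cite{BEF,IV}. Estimate \eqref{eq:intro} is a dynamical form of this
phenomenon. Equation \eqref{eq:0}, however, is in general not
reversible, and we have no description of its invariant measures. We
work instead with the linearized equation, as Duch, Hairer, Yi and Zhao
\cite{DHYZ} do for the massive $\Phi^4_3$ model at small coupling. Here
there is neither a bare mass nor a small parameter.

The linearized equation describes a weighted Brownian particle killed at
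rate $\beta'(u)$. This rate may vanish almost everywhere, and we do not
try to bound it from below. Instead we push the solution upwards, by a
small Cameron--Martin shift of the noise, during a long time $T$. Since
$\beta$ is confining, the solution moves only by $o(T)$, so the drift
must absorb the push. The derivative of the absorbed amount with respect
to the shift is controlled by the mass of the killed particles. Hence
killing occurs with a probability that is bounded below, uniformly in
$\beta$. A Lyapunov function for the solution as seen from the particle
then gives exponential decay. The method is scalar, requires $\sigma$ to
be bounded, and does not give the sharp value of $m$.

\smallskip

The text is arranged as follows. Section~\ref{sec:ass} contains the
hypotheses and a well-posedness theorem. That theorem is proved in
Section~\ref{sec:prelim}, together with some standard estimates. In
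Section~\ref{sec:aux} we obtain a priori bounds and prove that the
linearized flow decays exponentially. Section~\ref{sec:inv} contains the
results on invariant measures. In Section~\ref{sec:kolm} we solve the
stationary Kolmogorov equation without discount and bound the spatial
correlations of the invariant measure.

\section{General assumptions and well-posedness}
\label{sec:ass}

\subsection{Notation}
We write $G_t(x)=(4\pi t)^{-d/2}e^{-\abs{x}^2/4t}$, $B_r(x)$ for balls,
$\ip{\phi}{\psi}=\int\phi\psi\,dx$, $u_t=u(t,\cdot)$, and
$\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. Setting
$\abs{x}_*=(1+\abs{x}^2)^{1/2}$, one has
$\Delta e^{\kappa\abs{x}_*}\leq(\kappa^2+d\kappa)e^{\kappa\abs{x}_*}$
for $\kappa>0$. The space of continuous functions on $[0,T]\times\R^d$
that are $o(\abs{x}^2)$ at infinity, uniformly in time, is denoted by
$\cC_T$.

\subsection{Assumptions}
The following conditions are always in force.
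\begin{itemize}
\item[(i)] $\beta\subset\R\times\R$ is a maximal monotone graph, and the
  closure $I$ of its domain is not a single point.
\item[(ii)] $W$ is a Wiener process with respect to a filtration
  $(\cF_t)$, with
  \[
    \E W_t(\phi)W_s(\psi)=(t\wedge s)\ip{\phi}{\psi}_\Gamma,\qquad
    \ip{\phi}{\psi}_\Gamma:=\ip{\phi}{\Gamma*\psi},
  \]
  where $\Gamma\neq0$ is a non-negative and non-negative definite
  tempered measure on $\R^d$.
\end{itemize}
Let $\hat\Gamma$ be the spectral measure of the noise, and set
\[
  q(t):=\norm{G_t}_\Gamma^2=\int e^{-2t\abs{k}^2}\hat\Gamma(dk)
  =(G_{2t}*\Gamma)(0)=\max_x\,(G_{2t}*\Gamma)(x),\qquad
  Q(t):=1+\int_0^tq(s)\,ds.
\]
The function $q$ is strictly positive and non-increasing.
\begin{itemize}
\item[(iii)] There is $\alpha\in(0,1)$ such that $q(t)=O(t^{-\alpha})$
  as $t\to0$. Moreover, $q(t)\to0$ as $t\to\infty$, so that $Q(t)=o(t)$.
\item[(iv)] $f$ and $\sigma$ are bounded and Lipschitz on $\R$, with
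  $0\leq\sigma\leq\osig$ and $\abs{\sigma'}\leq L_\sigma$.
\end{itemize}
The first part of (iii) follows from the strong Dalang condition
$\int(1+\abs{k}^2)^{-\alpha}\hat\Gamma(dk)<\infty$, and the second says
that $\hat\Gamma$ has no atom at the origin. This covers space-time
white noise for $d=1$, the Riesz kernels $\abs{x}^{-a}$ with
$0<a<2\wedge d$, and non-negative continuous covariances vanishing at
infinity. Stochastic integrals are those of \cite{Dal}, and for a
predictable field $g$ we put
\[
  z_g(t,x):=\int_0^t\!\!\int G_{t-s}(x-y)g(s,y)\,W(ds,dy).
\]

The state space $\cX$ consists of the continuous functions $\R^d\to I$
that are $o(\abs{x}^2)$. It is a Polish space for the distance
$\sup\abs{u-v}/\abs{x}_*^2$. Given a continuous function $u$ and a
distribution $\eta$ on $(0,T)\times\R^d$, we write $\eta\in\beta(u)$ if
$u$ takes values in $I$ and, for every $(r,s)\in\beta$,
\begin{equation}
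  \label{eq:incl}
  \eta\geq s\ \text{ on the open set }\{u>r\},\qquad
  \eta\leq s\ \text{ on the open set }\{u<r\}.
\end{equation}
If $\beta$ is a continuous function on $\R$ this means $\eta=\beta(u)$.
For a reflecting wall it is the condition of Nualart and Pardoux
\cite{NP}. A \emph{solution} to \eqref{eq:0} is an adapted field $u$,
with paths in $\cC_T$ for every $T$, such that $u(0)=u_0$ and, almost
surely,
\[
  f(u)-(\partial_t-\Delta)(u-z_{\sigma(u)})\in\beta(u).
\]

Fix a mollifier supported in $[-1/n,1/n]$. Let $f_n$, $\sigma_n$ and
$\beta_n$ be its convolutions with $f$, with $\sigma$, and with the
Yosida approximation of $\beta$ of parameter $1/n$. The function
$\beta_n$ is non-decreasing, has bounded derivatives of all orders, and
satisfies:
\begin{itemize}
\item[(Y1)] for every $r$ there is $r'$ with $(r',\beta_n(r))\in\beta$
  and $\abs{r'-r}\leq(1+\abs{\beta_n(r)})/n$;
\item[(Y2)] if $(r,s)\in\beta$, then
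  $\beta_n\bigl(r-(1+\abs{s})/n\bigr)\leq s\leq
  \beta_n\bigl(r+(1+\abs{s})/n\bigr)$.
\end{itemize}
The noise $W^n:=G_{1/n}*W$ has the smooth covariance
$\Gamma_n=G_{2/n}*\Gamma$, for which $q_n(t)=q(t+1/n)$. Equation
\eqref{eq:0} with data $(\beta_n,f_n,\sigma_n,W^n)$ will be called the
\emph{regularized equation}.

\begin{thm}
  \label{thm:WP}
  For every $u_0\in\cX$, equation \eqref{eq:0} has a unique solution
  $u$, and the solutions form a Markov process on $\cX$. The regularized
  equation is solved by its usual mild solution $u^n$, and $u^n\to u$ in
  $L^p(\Omega;C([0,T]\times\overline{B_r(0)}))$ for all $p$, $T$ and
  $r$.
\end{thm}

The proof is in \S\ref{ssec:wp}. The long-time estimates require one
more hypothesis.
\begin{itemize}
\item[(H)] There are $K,b,\usig>0$, $\lambda\in[0,1]$ and
  $(r_\pm,s_\pm)\in\beta$ such that
  \[
    \abs{r_\pm}<K,\qquad \pm s_\pm\geq b,\qquad
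    \sigma>\usig\ \text{ on }[-K,K],\qquad
    \abs{f}\leq b/8,\qquad f'\leq\lambda.
  \]
\end{itemize}
A constant is \emph{structural} if it depends only on $d$, $\Gamma$,
$K$, $b$, $\usig$, $\osig$ and $L_\sigma$. From Section~\ref{sec:aux}
on, $c$ and $C$ denote positive structural constants, and any further
dependence is indicated. By (Y2), the regularized equations satisfy (H)
with the same $K$, $b$, $\usig$, $\lambda$ when $n$ is large. Since
$q(\cdot+1)\leq q_n\leq q$, all our estimates will be uniform in $n$.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Stochastic convolutions}
As $\Gamma\geq0$, the inequalities of Burkholder--Davis--Gundy and
Minkowski give, for $p\geq2$,
\begin{equation}
  \label{eq:BDG}
  \norm[\Big]{\int_0^t\!\!\int g\,dW}_p^2\leq
  4p\int_0^t\norm[\big]{\,\norm{g(s,\cdot)}_p}_\Gamma^2\,ds .
\end{equation}

\begin{lemma}
  \label{lm:conv}
  There are $\gamma\in(0,1)$, $p_0\geq2$ and $C$, depending only on $d$
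  and $\Gamma$, such that for $p\geq p_0$, $T\geq1$ and every unit
  cylinder $\mathsf{C}=[t,t+1]\times B_1(x)\subset[0,T]\times\R^d$,
  \begin{align}
    \label{eq:conv1}
    \norm[\big]{\,\norm{z_g}_{C^\gamma(\mathsf{C})}}_p
    &\leq C\sqrt{p\,Q(T)}\;\sup_{s,y}\norm{g(s,y)}_p,\\
    \label{eq:conv2}
    \norm[\big]{\,\norm{z_g}_{C^\gamma(\mathsf{C})}}_p
    &\leq C_{p,T}\,e^{\abs{x}}\sup_{s,y}e^{-\abs{y}}\norm{g(s,y)}_p.
  \end{align}
  The same bounds hold with $W^n$ in place of $W$ and, with constants
  depending on $T$, for $\int_0^tG_{t-s}*g_s\,ds$ in place of $z_g$.
\end{lemma}
\begin{proof}
  Let $\kappa=(1-\alpha)/4$. For $0<s\leq s'$ and
  $\mathsf{d}^2=\abs{x-x'}^2+s'-s$ one has
  \[
    \abs{G_s(x)-G_{s'}(x')}\leq
    C(\mathsf{d}^2/s)^\kappa\bigl(G_{4s}(x)+G_{4s'}(x')\bigr).
  \]
  This is trivial if $\mathsf{d}^2\geq s$, and follows from the mean
  value theorem otherwise. Suppose that $\norm{g}_p\leq1$. By
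  \eqref{eq:BDG}, $\norm{z_g(t,x)}_p^2\leq4pQ(T)$. For two points of
  $\mathsf{C}$ at parabolic distance $\mathsf{d}$,
  \[
    \norm{z_g(t,x)-z_g(t',x')}_p^2\leq Cp\Bigl(\mathsf{d}^{4\kappa}
    \int_0^Ts^{-2\kappa}q(s)\,ds+\int_0^{\abs{t-t'}}q(s)\,ds\Bigr)
    \leq Cp\,Q(T)\,\mathsf{d}^{1-\alpha}.
  \]
  Kolmogorov's criterion yields \eqref{eq:conv1}. For \eqref{eq:conv2}
  use in addition $e^{\abs{y}}G_r(x-y)\leq C_Te^{\abs{x}}G_{2r}(x-y)$,
  valid for $r\leq4T$. The remaining assertions follow from $q_n\leq q$,
  and from Minkowski's inequality in place of \eqref{eq:BDG}.
\end{proof}
In particular, if $g$ is bounded then $z_g\in\cC_T$ almost surely, by
the Borel--Cantelli lemma.

\subsection{A deterministic inclusion}
We use the maximum principle in the following form.
\begin{lemma}
  \label{lm:MP}
  Let $w$ be continuous on $[0,T]\times\R^d$ and bounded above by a
  polynomial. If $w(0)\leq0$ and $(\partial_t-\Delta)w\leq0$ on
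  $\{w>0\}$ in the sense of distributions, then $w\leq0$.
\end{lemma}
\begin{proof}
  The function $w_\eps=w-\eps e^{(d+2)t+\abs{x}_*}$ satisfies
  $(\partial_t-\Delta)w_\eps\leq-\eps$ on $\{w>0\}$. For $T'<T$, the set
  $\{w_\eps\geq0,\ t\leq T'\}$ is a compact subset of $\{w>0\}$. On this
  set, fine mollifications of $w_\eps$ are smooth strict subsolutions,
  so they have no interior or terminal maximum. Hence $w_\eps\leq0$.
\end{proof}

The next statement extends to general graphs the contraction property in
the supremum norm used in \cite{NP,Sal}.

\begin{prop}
  \label{prop:det}
  For every $\zeta\in\cC_T$ with $\zeta(0)\in\cX$ there is a unique
  $u=\cM\zeta\in\cC_T$ such that $u(0)=\zeta(0)$ and
  $(\partial_t-\Delta)(\zeta-u)\in\beta(u)$. If $\chi$ is continuous and
  $(\partial_t-\Delta)\chi\geq0$, then
  \begin{equation}
    \label{eq:chi}
    \abs{\zeta-\zeta'}\leq\chi\quad\Longrightarrow\quad
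    \abs{\cM\zeta-\cM\zeta'}\leq2\chi .
  \end{equation}
  If $\cM_n$ is the map associated to $\beta_n$, then
  $\cM_n\zeta\to\cM\zeta$ locally uniformly.
\end{prop}
\begin{proof}
  Let $u$, $u'$ be solutions for $\zeta$, $\zeta'$, and let
  $w=(u-\zeta)-(u'-\zeta')-\chi$. Where $w>0$ we have $u>u'$. Near such
  a point there is thus $(r,s)\in\beta$ with $u>r>u'$, and
  \eqref{eq:incl} gives $(\partial_t-\Delta)w\leq-s+s=0$. By
  Lemma~\ref{lm:MP}, $w\leq0$. This proves \eqref{eq:chi} and
  uniqueness. Taking for $\chi(s,y)$ a multiple of
  $e^{(4+2d)s+2\abs{y-x}_*}$, we obtain, for $t\leq T$,
  \begin{equation}
    \label{eq:lip}
    \sup_{[0,t]\times B_1(x)}\abs{u-u'}\leq
    C_T\sup_{s\leq t,\;y}e^{-2\abs{x-y}}\abs{\zeta-\zeta'}(s,y),
  \end{equation}
  with a constant that does not depend on $\beta$.

  The function $u_n=\cM_n\zeta$ is found by solving
  $u_n(t)=\zeta(t)-\int_0^tG_{t-s}*\beta_n(u_n(s))\,ds$ by iteration.
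  Assume first that $\zeta$ is smooth, that it is constant for large
  $\abs{x}$, and that $\zeta(0)$ takes values in a compact subset of the
  interior of $I$. By (Y2) there is a number $A$ larger than
  $\sup\abs{(\partial_t-\Delta)\zeta}$ and than
  $\sup_n\sup\abs{\beta_n(\zeta(0))}$. Either $\beta_n<A$ everywhere, or
  $\beta_n(r_n)=A$ for some $r_n$, and then $u_n\leq r_n$ by
  Lemma~\ref{lm:MP}. Arguing likewise from below,
  $\abs{\beta_n(u_n)}\leq A$. Let $\delta=(1+A)(1/n+1/k)$. By (Y1),
  $\beta_n(u_n)\geq\beta_k(u_k)$ wherever $u_n-u_k>\delta$, so
  Lemma~\ref{lm:MP} gives $\abs{u_n-u_k}\leq\delta$. Thus $(u_n)$
  converges uniformly, and by (Y1) its limit takes values in $I$.

  A general $\zeta$ is a limit of such functions in the norm
  $\sup e^{-2\abs{y}}\abs{\cdot}$. By \eqref{eq:lip} for $\beta_n$, the
  sequence $(\cM_n\zeta)$ therefore converges locally uniformly to an
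  $I$-valued function $u$. Property (Y2) allows us to pass to the limit
  and obtain \eqref{eq:incl}. Finally, compare $\zeta$ with a constant
  in the interior of $I$, using \eqref{eq:chi} with
  $\chi=C_\eps+\eps(\abs{x}^2+2dt)$. This shows that
  $\cM_n\zeta=o(\abs{x}^2)$ uniformly in $n$ and $t$, so $u\in\cC_T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:WP}}
\label{ssec:wp}
Set $\zeta[u](t)=G_t*u_0+\int_0^tG_{t-s}*f(u_s)\,ds+z_{\sigma(u)}(t)$.
Then $u$ is a solution if and only if $u=\cM\zeta[u]$. Fix $T\geq1$ and
$p\geq p_0$, and let
\[
  \cN_t(w):=\sup_xe^{-\abs{x}}
  \norm[\Big]{\sup_{[0,t]\times B_1(x)}\abs{w}}_p .
\]
Covering $\R^d$ by unit balls in \eqref{eq:lip} gives
$\cN_t(\cM\zeta-\cM\zeta')\leq C\cN_t(\zeta-\zeta')$. Since $f$ and
$\sigma$ are bounded, $\cN_T(\cM\zeta[u])$ is finite for every
continuous adapted $u$. Split the integrals at time $s$ and apply
\eqref{eq:conv2}. For $s\leq t\leq(s+1)\wedge T$ this yields
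\begin{equation}
  \label{eq:picard}
  \cN_t\bigl(\cM\zeta[u]-\cM\zeta[u']\bigr)\leq
  C\cN_s(u-u')+C(t-s)^\gamma\cN_t(u-u').
\end{equation}
The contraction principle, on successive intervals of fixed length,
gives existence, uniqueness and continuous dependence on $u_0$. The
Markov property follows in the usual way.

Let $\zeta^n[\cdot]$ be defined by the regularized data. Estimate
\eqref{eq:picard} holds for $\cM_n\zeta^n[\cdot]$ with the same
constant, so it suffices to show that
$\cN_T(\cM_n\zeta^n[u]-\cM\zeta[u])\to0$. We have $f_n\to f$ and
$\sigma_n\to\sigma$ uniformly. For a fixed integrand $g$, dominated
convergence gives
\[
  \E\abs[\Big]{\int_0^t\!\!\int g\,d(W^n-W)}^2
  =\E\int_0^t\!\!\int\bigl(1-e^{-\abs{k}^2/n}\bigr)^2
  \abs{\hat g_s(k)}^2\,\hat\Gamma(dk)\,ds\longrightarrow0 .
\]
Hence $\zeta^n[u]\to\zeta[u]$ in $L^2(\Omega)$ at each point. By the
uniform H\"older bound \eqref{eq:conv1}, the convergence holds in
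$\cN_T$. Furthermore, $\cM_n\zeta[u]\to\cM\zeta[u]$ locally uniformly,
and by \eqref{eq:lip} the suprema of these fields over
$[0,T]\times B_1(x)$ are $O(\abs{x}_*^2)$ in $L^{2p}(\Omega)$, uniformly
in $n$. So this convergence also holds in $\cN_T$. \qed

\section{Auxiliary results}
\label{sec:aux}
Hypothesis (H) is assumed in the whole of this section.

\subsection{A priori estimates}
In this subsection $u$ solves \eqref{eq:0} or a regularized equation,
\emph{possibly with an additional predictable forcing term bounded by
$b/8$}. All estimates may be restarted at a time $s$, conditionally on
$\cF_s$. Let $c_0=b/(8d)$, $z=z_{\sigma(u)}$, and
\[
  H(u_0,x):=\sup_y\bigl(\abs{u_0(y)}-c_0\abs{x-y}^2\bigr),\qquad
  Z_T(x):=2\sup_{s\leq T,\;y}\bigl(\abs{z(s,y)}-c_0\abs{x-y}^2\bigr).
\]

\begin{lemma}
  \label{lm:height}
  For $T\geq1$, $t\leq T$ and $x,y\in\R^d$,
  \begin{equation}
    \label{eq:height}
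    \abs{u(t,y)}\leq\max\{K,\,H(u_0,x)-bt/2\}+2c_0\abs{x-y}^2+Z_T(x).
  \end{equation}
  Moreover, for all $r,\theta>0$,
  \begin{equation}
    \label{eq:Z}
    \P(Z_T(x)>r)\leq CT^{d+1}e^{-cr^2/Q(T)},\qquad
    \E e^{\theta Z_T(x)}\leq e^{\omega_\theta(T)},
  \end{equation}
  where $\omega_\theta(T):=C_\theta(\log T+Q(T))=o(T)$.
\end{lemma}
\begin{proof}
  Let $A$ be the maximum in \eqref{eq:height}. For $s\leq t$ set
  \[
    \chi(s,y)=A+\tfrac b2(t-s)+c_0\abs{x-y}^2+\tfrac12Z_T(x).
  \]
  Then $\chi(0)\geq u_0$ and $(\partial_s-\Delta)\chi=-3b/4$. Where
  $u-z>\chi$ we have $u>K>r_+$, hence
  $(\partial_s-\Delta)(u-z)\leq-b+b/4$. Lemma~\ref{lm:MP} gives
  $u\leq z+\chi$. The same argument applies to $-u$, and
  \eqref{eq:height} follows.

  By \eqref{eq:conv1}, the supremum of $\abs{z}$ on a unit cylinder
  exceeds $r$ with probability at most $Ce^{-cr^2/Q(T)}$. Cover
  $[0,T]\times\R^d$ by a grid of such cylinders. If $Z_T(x)>r$, then on
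  one of them this supremum exceeds $r/2+c_0\ell^2$, where $\ell$ is its
  spatial distance from $x$. Summing, and using $Q(T)\leq CT$, we get
  the first bound in \eqref{eq:Z}. The second follows by integration.
\end{proof}

For $\Theta>0$, writing $u^*(x)=\sup_{B_1(x)}\abs{u}$, define
\[
  V(u,y):=\int e^{-\abs{x-y}}\,e^{\Theta u^*(x)}\,dx\in[1,\infty].
\]
Note that $V(u,y)\leq e^{\abs{y-y'}}V(u,y')$.

\begin{lemma}
  \label{lm:V}
  For every $\Theta>0$, $T\geq1$ and $t\leq T$,
  \begin{align}
    \label{eq:HV}
    e^{\Theta H(u_0,x)}&\leq C_\Theta\,e^{\abs{x-y}}\,V(u_0,y),\\
    \label{eq:V2}
    \norm{V(u_t,y)}_2&\leq C_\Theta\,e^{\omega_{2\Theta}(T)}
    \bigl(1+e^{-\Theta bt/2}V(u_0,y)\bigr),\\
    \label{eq:V1}
    \E V(u_t,y)&\leq C_\Theta\bigl(1+e^{-c_\Theta t}V(u_0,y)\bigr).
  \end{align}
\end{lemma}
\begin{proof}
  Since $\abs{u_0(y)}\leq u_0^*(x')$ for all $x'\in B_1(y)$, one has
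  \[
    e^{\Theta H(u_0,x)}\leq
    C_\Theta\int e^{-2\abs{x-x'}}e^{\Theta u_0^*(x')}\,dx'.
  \]
  This implies \eqref{eq:HV}, and also
  $\int e^{-\abs{x-y}}e^{\Theta H(u_0,x)}dx\leq C_\Theta V(u_0,y)$. By
  \eqref{eq:height},
  \[
    e^{\Theta u_t^*(x)}\leq C_\Theta
    \bigl(1+e^{-\Theta bt/2}e^{\Theta H(u_0,x)}\bigr)e^{\Theta Z_T(x)},
  \]
  so \eqref{eq:V2} follows from Minkowski's inequality and \eqref{eq:Z}.
  For \eqref{eq:V1}, choose $T$ such that
  $C_\Theta e^{\omega_{2\Theta}(T)-\Theta bT/2}\leq1/2$ and iterate
  \eqref{eq:V2}.
\end{proof}

The next lemma says that the noise cannot switch itself off. It is
trivial if $\inf\sigma>0$.

\begin{lemma}
  \label{lm:active}
  Given $\Theta$ and $A$, there are $\ell,\delta>0$, depending only on
  these and on structural constants, such that
  \[
    \E V(u_s,x)\leq A\quad\Longrightarrow\quad
    \E\int_s^{s+\ell}\!\!\int_{B_\ell(x)}\sigma(u)\geq\delta .
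  \]
\end{lemma}
\begin{proof}
  We may take $s=0$ and $x=0$, with $u_0$ random. By \eqref{eq:HV} there
  is $T\geq1$ such that
  $L_\sigma\E\bigl(H(u_0,y)-b(T-1)/2\bigr)^+\leq\usig/2$ for
  $\abs{y}\leq1$. Since $\sigma(r)\geq\usig-L_\sigma(\abs{r}-K)^+$,
  estimate \eqref{eq:height} gives
  \begin{equation}
    \label{eq:act}
    \E\sigma(u(t,y))+L_\sigma\E Z_T(y)\geq\usig/2
    \qquad\text{on }[T-1,T]\times B_1(0).
  \end{equation}
  If the lemma were false, there would be a sequence of equations and
  solutions, with the same constants, along which $\E\sigma(u)\to0$ in
  $L^1_{\mathrm{loc}}([0,\infty)\times\R^d)$. Along this sequence,
  \[
    \E z(t,y)^2\leq\osig\int_0^tq\bigl(\tfrac{t-s}2\bigr)
    \bigl(G_{t-s}*\E\sigma(u_s)\bigr)(y)\,ds\longrightarrow0
  \]
  for every $(t,y)$. The uniform H\"older bound \eqref{eq:conv1} then
  implies $\sup_{\abs{y}\leq1}\E Z_T(y)\to0$, which contradicts
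  \eqref{eq:act}.
\end{proof}

\subsection{The linearized equation}
\label{ssec:lin}
In this subsection and the next we consider a regularized equation with
$n$ large. We drop the index $n$, except from $\Gamma_n$ and $q_n$.

Let $a$ and $\varsigma$ be bounded predictable fields. The noise is now
smooth in space, so the mild solution of
$dw=(\Delta w-aw+g)\,dt+\varsigma w\,dW$, with data of polynomial
growth, is given by the Feynman--Kac formula (cf.~\cite{BC})
\begin{gather*}
  w(t,x)=\int J(0,y;t,x)w_0(y)\,dy+\int_0^t\!\!\int J(s,y;t,x)g(s,y)\,dy\,ds,\\
  J(s,y;t,x):=G_{t-s}(x-y)\,\mathsf{E}\exp\Bigl(
  \int_s^t\varsigma(r,X_r)\,W(dr,X_r)
  -\int_s^t\bigl(a+\tfrac12\Gamma_n(0)\varsigma^2\bigr)(r,X_r)\,dr\Bigr).
\end{gather*}
Here $\mathsf{E}$ averages over an independent bridge $X$, from $(s,y)$
to $(t,x)$, of the Brownian motion with generator $\Delta$. The kernel
$J$ is non-negative and satisfies the Chapman--Kolmogorov equation. Let
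$J^0$ be the kernel obtained by replacing $a$ with $0$. Then
\begin{equation}
  \label{eq:J0}
  \E[J^0(s,y;t,x)\,|\,\cF_s]=G_{t-s}(x-y),\qquad
  \text{and }J\leq J^0\text{ if }a\geq0 .
\end{equation}

The difference of two solutions $u$, $v$ solves such an equation, with
$g=0$ and with difference quotients $a\geq-\lambda$ and $\varsigma$ as
coefficients. Therefore
\begin{equation}
  \label{eq:nonexp}
  \E\abs{u_t-v_t}\leq e^{\lambda t}\,G_t*\abs{u_0-v_0}.
\end{equation}
By Theorem~\ref{thm:WP} this holds for \eqref{eq:0} as well. The
positivity of $J$ also gives a comparison principle: increasing the
drift $\beta_n$ decreases the solution.

From now on $J$ and $J^0$ are the kernels associated to a solution $u$
by
\[
  a:=\beta'(u)-f'(u)+\lambda\geq0,\qquad\varsigma:=\sigma'(u).
\]
The coefficients have bounded first and second derivatives. Hence the
solution is differentiable in $L^2(\Omega)$ with respect to the initial
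datum and to parameters, and its derivatives solve the linearized
equations. In particular, the derivative of $u(t,x)$ with respect to
$u_0$, in a bounded direction $w_0$, is
\begin{equation}
  \label{eq:der}
  e^{\lambda t}\int J(0,y;t,x)w_0(y)\,dy .
\end{equation}

Bounds of the following kind are well known (see \cite{CH}). The third
is a form of Mueller's positivity theorem \cite{Mue}, and its proof uses
his idea of subdividing time.

\begin{lemma}
  \label{lm:J}
  Write $J^0(t,x)=J^0(0,0;t,x)$. The following holds uniformly in $u_0$
  and $x$, for $p\geq2$:
  \begin{itemize}
  \item[\rm(a)] $\norm{J^0(t,x)}_p\leq2e^{\Lambda_pt}G_t(x)$, where
    $\Lambda_p$ depends only on $p$, $q$ and $L_\sigma$;
  \item[\rm(b)] $\norm{J^0(t,x)-G_t(x)}_p\leq C_p\,t^{(1-\alpha)/2}G_t(x)$
    for $t\leq1$;
  \item[\rm(c)] for all $T,\delta>0$ there is $\eps=\eps_{T,\delta}>0$
    such that $\P\bigl(J^0(t,x)<\eps G_t(x)\bigr)\leq\delta$ for
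    $t\leq T$.
  \end{itemize}
\end{lemma}
\begin{proof}
  The function $F(t)=\sup_x\norm{J^0(t,x)}_p^2/G_t(x)^2$ is locally
  bounded, by the Feynman--Kac formula. Apply \eqref{eq:BDG} to the mild
  equation for $J^0$, and use the identity
  $G_{t-s}(x-y)G_s(y)=G_t(x)G_{s(t-s)/t}(y-sx/t)$. This gives
  \begin{equation}
    \label{eq:gron}
    \frac{\norm{J^0(t,x)-G_t(x)}_p^2}{G_t(x)^2}\leq4pL_\sigma^2
    \int_0^tq\Bigl(\frac{s\wedge(t-s)}2\Bigr)F(s)\,ds .
  \end{equation}
  Thus $F^*=\sup_{t\leq T}e^{-\Lambda t}F(t)$ satisfies
  $F^*\leq2+16pL_\sigma^2F^*\int_0^\infty q(s/2)e^{-\Lambda s}ds$. For
  large $\Lambda$ we get $F^*\leq4$, which proves (a). Inserting this in
  \eqref{eq:gron} proves (b).

  For (c), let $M_s=\int J^0(s,y)G_{t-s}(x-y)\,dy$, so that $M_0=G_t(x)$
  and $M_t=J^0(t,x)$. For $s<s'\leq t\wedge(s+1)$,
  \[
    M_{s'}-M_s=\iint J^0(s,y)\bigl(J^0(s,y;s',y')-G_{s'-s}(y'-y)\bigr)
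    G_{t-s'}(x-y')\,dy\,dy' .
  \]
  Take $p=4/(1-\alpha)$. Part (b), applied conditionally on $\cF_s$, and
  Minkowski's inequality give
  $\E[\abs{M_{s'}-M_s}^p|\cF_s]\leq C(s'-s)^2M_s^p$. Hence
  $\P(M_{s'}<M_s/2)\leq C(s'-s)^2$. Dividing $[0,t]$ into $k\geq T$
  equal parts, we obtain $\P(M_t<2^{-k}M_0)\leq CT^2/k$.
\end{proof}

\subsection{Exponential decay of the linearized flow}
For a non-negative function $\Phi$ of a configuration and a point, set
\[
  S_t\Phi(u_0,y):=\E\int J(0,y;t,x)\,\Phi(u_t,x)\,dx .
\]
By the Markov property and the Chapman--Kolmogorov equation, $(S_t)$ is
a semigroup, and it commutes with translations. By \eqref{eq:J0},
$S_t1\leq1$, so $S_t1$ is non-increasing in $t$. One should think of
$S_t1$ as the survival probability of the particle described in the
introduction. From now on we fix
\[
  \Theta:=2(\Lambda_2+d+1)/b
\]
in the definition of $V$, unless otherwise stated.

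\begin{lemma}
  \label{lm:lyap}
  There are structural constants $T_0$, $C_0$ such that
  $S_{kT_0}V\leq V/4+2C_0$ for every integer $k\geq1$.
\end{lemma}
\begin{proof}
  We have $\int G_T(x)e^{\abs{x}}dx\leq2^de^{dT}$. By the
  Cauchy--Schwarz inequality, Lemma~\ref{lm:J}(a) and \eqref{eq:V2},
  \begin{align*}
    S_TV(u_0,0)&\leq\norm{V(u_T,0)}_2\int\norm{J^0(T,x)}_2\,e^{\abs{x}}\,dx\\
    &\leq Ce^{\omega_{2\Theta}(T)}
    \bigl(e^{(\Lambda_2+d)T}+e^{-T}V(u_0,0)\bigr).
  \end{align*}
  Since $\omega_{2\Theta}(T)=o(T)$, we obtain $S_{T_0}V\leq V/4+C_0$ for
  a large $T_0$. Now iterate, using $S_t1\leq1$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}
  \label{prop:kill}
  For every $N\geq1$ there are $T$ and $\kappa\in(0,1)$, depending only
  on $N$ and on structural constants, such that
  \[
    V(u_0,y)\leq N\quad\Longrightarrow\quad S_T1(u_0,y)\leq1-\kappa .
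  \]
\end{prop}
\begin{proof}
  We may assume that $y=0$. For $T\geq1$, to be chosen, let
  \[
    \psi_t:=G_{T+1-t},\qquad
    \varphi:=\frac{b}{8\osig}\,\frac{G_{2T}}{q_n(T)},\qquad
    h:=\Gamma_n*\varphi .
  \]
  We have $G_{2T}(x-y)=G_{2T}(y)e^{-\abs{x}^2/8T}e^{x\cdot y/4T}$. Since
  $\Gamma_n$ is even and non-negative, and $\cosh\geq1$, it follows that
  \begin{equation}
    \label{eq:h}
    \frac b{8\osig}\,e^{-\abs{x}^2/8T}\leq h(x)\leq\frac b{8\osig},
    \qquad\norm{\varphi}_{\Gamma_n}^2\leq\frac{C}{q(T+1)} .
  \end{equation}
  For $\theta\in[0,1]$, let $u^\theta$ be the solution with $dW$
  replaced by $dW+\theta h\,dt$. The additional forcing term
  $\theta\sigma(u^\theta)h$ is bounded by $b/8$, so the a priori
  estimates apply to $u^\theta$. Define
  \[
    \Psi(\theta):=\E\int_0^T\ip[\big]{\psi_t}{(\beta-f)(u^\theta_t)}\,dt .
  \]

  \noindent\textsl{Step 1: the drift absorbs the shift.}
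  Testing the mild equation at time $T$ against $G_1$,
  \[
    \E\ip{u_T^\theta}{G_1}=\ip{u_0}{\psi_0}-\Psi(\theta)
    +\theta\E\int_0^T\ip{\psi_t}{\sigma(u_t^\theta)h}\,dt .
  \]
  By \eqref{eq:height}, \eqref{eq:Z} and \eqref{eq:HV}, one has
  $\E\abs{u^\theta(T,x)}\leq C_N+\abs{x}/\Theta+\omega_1(T)$. Hence
  \[
    \Psi(1)-\Psi(0)\geq\E\int_0^T\ip{\psi_t}{\sigma(u^1_t)h}\,dt
    -C_N-2\omega_1(T).
  \]
  Let $D=[T/2,3T/4]\times B_{\sqrt T}(0)$. On $D$ we have
  $\psi h\geq cT^{-d/2}$. Moreover, by \eqref{eq:V1},
  \[
    \E V(u^1_s,x)\leq C\bigl(1+e^{-cT+\sqrt T}N\bigr)\leq2C
    \qquad\text{for }(s,x)\in D,
  \]
  once $T$ is large. So Lemma~\ref{lm:active} applies on $D$, with
  structural $\ell$ and $\delta$. For large $T$, the set $D$ contains at
  least $cT^{1+d/2}$ disjoint cylinders $[s,s+\ell]\times B_\ell(x)$.
  It follows that $\Psi(1)-\Psi(0)\geq cT-C_N-2\omega_1(T)$. As
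  $\omega_1(T)=o(T)$, we can fix $T=T(N)$ such that
  \begin{equation}
    \label{eq:absorb}
    \Psi(1)-\Psi(0)\geq1 .
  \end{equation}
  In the rest of the proof, constants may depend on $N$ and $T$.

  \smallskip
  \noindent\textsl{Step 2: a distributed source is partly killed.}
  Let $u=u^0$, let $Y$ solve
  \[
    dY=(\Delta Y-aY+1)\,dt+\sigma'(u)Y\,dW,\qquad Y_0=0,
  \]
  and set $\Xi:=\int_0^T\ip{\psi_t}{a_tY_t}\,dt\geq0$. Let $a^\theta$,
  $Y^\theta$, $\Xi^\theta$ be the same objects for the shifted noise.
  The derivative $w=\partial_\theta u^\theta$ solves
  \[
    dw=\bigl(\Delta w-(a^\theta-\lambda)w+\sigma(u^\theta)h\bigr)\,dt
    +\sigma'(u^\theta)w\,(dW+\theta h\,dt),\qquad w_0=0 .
  \]
  As $\lambda\leq1$, the Feynman--Kac formula gives
  $0\leq w\leq be^TY^\theta$. By the Cameron--Martin--Girsanov theorem,
  $\E\Xi^\theta=\E\rho_\theta\Xi$, where
  $\rho_\theta=\exp\bigl(\theta W_T(\varphi)
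  -\theta^2T\norm{\varphi}_{\Gamma_n}^2/2\bigr)$. By \eqref{eq:h},
  $\norm{\rho_\theta}_2\leq C$. Therefore
  \[
    \Psi'(\theta)=\E\int_0^T\ip{\psi_t}{(a_t^\theta-\lambda)w_t}\,dt
    \leq be^T\E\Xi^\theta\leq C\norm{\Xi}_2,
  \]
  and \eqref{eq:absorb} implies $\norm{\Xi}_2\geq c$.

  Although $a$ is not bounded uniformly in $n$, the moments of $\Xi$
  are. Indeed, the mild equation for $Y$ gives
  \begin{equation}
    \label{eq:Xi}
    \Xi=T-\ip{Y_T}{G_1}+\int_0^T\!\!\int\psi\,\sigma'(u)\,Y\,dW,
  \end{equation}
  and $0\leq Y(t,x)\leq\int_0^t\int J^0(s,y;t,x)\,dy\,ds$. So
  Lemma~\ref{lm:J}(a) and \eqref{eq:BDG} yield $\norm{\Xi}_4\leq C$. By
  H\"older's inequality,
  \[
    \E\Xi\geq\norm{\Xi}_2^3\,\norm{\Xi}_4^{-2}\geq c_1>0 .
  \]

  \noindent\textsl{Step 3: a point source is partly killed.}
  Let
  \[
    k(s,y):=\E\Bigl[\int(J^0-J)(s,y;T,x)\,G_1(x)\,dx\Bigm|\cF_s\Bigr].
  \]
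  By \eqref{eq:J0}, $0\leq k(s,y)\leq\psi_s(y)$. Taking expectations in
  \eqref{eq:Xi}, we find $\int_0^T\int\E k=\E\Xi\geq c_1$. Choose a
  compact set $D'\subset(0,T)\times\R^d$ outside which $\psi$ has
  integral at most $c_1/4$. Let $\delta=c_1/(4T)$, and let $\eps$ be
  given by Lemma~\ref{lm:J}(c). Since $J\leq J^0$ and $G_1\leq1$, the
  Chapman--Kolmogorov equation gives, for every $s\in(0,T)$,
  \[
    1-S_T1(u_0,0)=\E\int(J^0-J)(0,0;T,x)\,dx
    \geq\int\E\bigl[J^0(s,y)\,k(s,y)\bigr]\,dy .
  \]
  Let $c_2>0$ be the minimum of $G_s(y)$ on $D'$. For $(s,y)\in D'$ we
  have $J^0(s,y)\geq\eps c_2$ outside an event of probability at most
  $\delta$. Integrating in $s$,
  \[
    T\bigl(1-S_T1(u_0,0)\bigr)\geq\eps c_2\iint_{D'}(\E k-\delta\psi)
    \geq\eps c_2c_1/2 .\qedhere
  \]
\end{proof}

\begin{prop}
  \label{prop:decay}
  There are structural constants $m\in(0,1)$ and $C$ such that, for all
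  $t>0$,
  \[
    \E J(0,y;t,x)\leq C\,e^{-mt}\,G_{2t}(x-y)\,V(u_0,y)^{1/2}.
  \]
\end{prop}
\begin{proof}
  We use the weight from Hairer and Mattingly's proof of Harris' theorem
  \cite{HM}. Apply Proposition~\ref{prop:kill} with $N=8C_0$, where we
  may assume $C_0\geq1$. Since $S_t1$ is non-increasing, $T$ can be
  taken to be a multiple of $T_0$. Let $\eps=\kappa/(4C_0)$ and
  $U=1+\eps V$. By Lemma~\ref{lm:lyap}, on $\{V\leq N\}$,
  \[
    S_TU\leq1-\kappa+\eps V/4+2\eps C_0\leq(1-\kappa/2)\,U,
  \]
  and on $\{V>N\}$,
  \[
    S_TU\leq1+\eps V/2\leq\frac{1+\eps N/2}{1+\eps N}\,U .
  \]
  Iterating, $S_t1\leq Ce^{-4mt}V$ for some structural $m\in(0,1)$.

  Let $j=\E J(0,y;t,x)$. By \eqref{eq:J0},
  $j\leq G_t(x-y)\leq2^{d/2}G_{2t}(x-y)$, which suffices for $t\leq1$.
  For $t\geq1$, conditioning on $\cF_{t-1}$ also gives
  $j\leq S_{t-1}1(u_0,y)\leq Ce^{-4mt}V(u_0,y)$. Take the geometric mean
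  of the two bounds and use $G_t^{1/2}=Ct^{d/4}G_{2t}$.
\end{proof}

\section{Invariant measures}
\label{sec:inv}
We return to equation \eqref{eq:0}, and denote its transition semigroup
on $\cX$ by $P=(P_t)_{t\geq0}$. Solutions that are compared with each
other are driven by the same noise.

\begin{thm}
  \label{thm:contr}
  Assume \textup{(H)}. There are structural constants $m\in(0,1)$ and
  $C$ such that, if $u_0,v_0\in\cX$ are bounded by $R$, then
  \[
    \E\abs{u(t,x)-v(t,x)}\leq Ce^{CR}\,e^{-(m-\lambda)t}\,
    \bigl(G_{2t}*\abs{u_0-v_0}\bigr)(x)\qquad\forall t>0,\ x\in\R^d.
  \]
\end{thm}
\begin{proof}
  On the segment joining $u_0$ and $v_0$ one has $V\leq Ce^{\Theta R}$.
  For the regularized equations, integrate \eqref{eq:der} along this
  segment and apply Proposition~\ref{prop:decay}. Then let $n\to\infty$,
  using Theorem~\ref{thm:WP}.
\end{proof}

Note that $m$ does not depend on $\lambda$. The following lemma handles
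unbounded random data and local suprema.

\begin{lemma}
  \label{lm:two}
  Assume \textup{(H)}. Let $u$, $v$ be solutions on $[s,\infty)$ with
  $\cF_s$-measurable data in $\cX$.
  \begin{itemize}
  \item[\rm(a)] For $R\geq K$, set
    $\tau_R(y)=\E(\abs{u_s(y)}-R)^++\E(\abs{v_s(y)}-R)^+$. Then
    \begin{equation}
      \label{eq:trunc}
      \E\abs{u_{s+t}-v_{s+t}}\leq Ce^{CR-(m-\lambda)t}
      +e^{\lambda t}\,G_t*\tau_R .
    \end{equation}
  \item[\rm(b)] Suppose that
    $\sup_y\E\bigl(e^{\theta\abs{u_s(y)}}+e^{\theta\abs{v_s(y)}}\bigr)
    \leq A_\theta<\infty$ for every $\theta>0$, and let $m'<m-\lambda$.
    Then $\sup_x\E\abs{u-v}(s+t,x)\leq C'e^{-m't}$, where $C'$ depends on
    the data only through $(A_\theta)$.
  \item[\rm(c)] If $\E\abs{u-v}\leq\delta\leq1$ on $[s,s+2]\times\R^d$,
    then
    $\E\sup_{[s+1,s+2]\times B_1(x)}\abs{u-v}\leq C_f\,\delta^{1/p_0}$.
  \end{itemize}
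\end{lemma}
\begin{proof}
  (a) Truncate $u_s$ and $v_s$ at $\pm R$. The truncated data belong to
  $\cX$, because $I$ meets $[-K,K]$. Apply Theorem~\ref{thm:contr} to
  them, and \eqref{eq:nonexp} to the two truncation errors.

  (b) We have $\tau_R\leq A_\theta e^{-\theta R}/\theta$. In
  \eqref{eq:trunc} take $R=K+\eps t$, first with $\eps$ small and then
  with $\theta$ large.

  (c) Let $s=0$. In the notation of \S\ref{ssec:wp}, write
  $\zeta[u]-\zeta[v]=G_t*(u_0-v_0)+\zeta'$. As $f$ and $\sigma$ are
  bounded and Lipschitz, Lemma~\ref{lm:conv} shows that
  $A:=\sup_{t\leq2,\,y}e^{-2\abs{x-y}}\abs{\zeta'(t,y)}$ has mean at
  most $C_f\delta^{1/p_0}$. Apply \eqref{eq:chi} with
  \[
    \chi(t,y)=(G_t*\abs{u_0-v_0})(y)+Ae^{(4+2d)t+2\abs{y-x}_*}.
  \]
  On $[1,2]\times B_1(x)$, the first term is at most
  $C(G_4*\abs{u_0-v_0})(x)$, whose mean is at most $C\delta$.
\end{proof}

We now take $W$ to be defined for all real times.

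\begin{thm}
  \label{thm:erg}
  Assume \textup{(H)} with $\lambda<m$, and let $0<m'<m-\lambda$. There
  is a solution $\bar u$ on $\R\times\R^d$, adapted to the noise, whose
  law is invariant under translations in space and time. The law $\mu$
  of $\bar u_0$ is invariant for $P$, and $\sup_{B_1(0)}\abs{\bar u_0}$
  has exponential moments of every order. Moreover:
  \begin{itemize}
  \item[\rm(a)] if $u_0\in\cX$ is bounded, then
    $\sup_x\E\abs{u-\bar u}(t,x)=O(e^{-m't})$, and almost surely
    $u_t-\bar u_t\to0$ locally uniformly, at an exponential rate;
  \item[\rm(b)] if $u_0\in\cX$ and $u_0(x)=o(\abs{x})$, then
    $\E\abs{u-\bar u}(t,x)=O(e^{-m't})$ for every $x$, and $\mu$ is the
    only invariant measure carried by such functions;
  \item[\rm(c)] if $\lambda=0$, then $\E\abs{u-\bar u}(t,x)\to0$ for
    every $u_0\in\cX$ and every $x$, and $\mu$ is the only invariant
    measure on $\cX$.
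  \end{itemize}
\end{thm}
\begin{proof}
  Fix $r_0\in I$. For real $k\geq0$, let $u^{(k)}$ be the solution equal
  to $r_0$ at time $-k$. Estimate \eqref{eq:V1} holds for every
  $\Theta$, and \eqref{eq:HV} controls the supremum on a unit ball. So
  all exponential moments of $\sup_{B_1(x)}\abs{u^{(k)}_t}$ are bounded
  uniformly in $k$, $t$ and $x$. By Lemma~\ref{lm:two}(b),
  \[
    \sup_x\E\abs{u^{(k)}-u^{(k')}}(t,x)\leq C'e^{-m'(t+k)}
    \qquad\text{for }k'\geq k,\ t\geq-k .
  \]
  By Lemma~\ref{lm:two}(c), $u^{(k)}$ converges in mean, locally
  uniformly, to a continuous adapted field $\bar u$. Its law is
  invariant under translations. Fatou's lemma gives the exponential
  moments, and the Borel--Cantelli lemma then shows that $\bar u_s$ has
  at most logarithmic growth. In particular $\bar u_s\in\cX$. By
  \eqref{eq:nonexp}, the solution started from $\bar u_s$ at time $s$ is
  the limit of $u^{(k)}$, so it coincides with $\bar u$. Thus $\bar u$
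  is a solution and $\mu$ is invariant.

  Assertion (a) follows from Lemma~\ref{lm:two}(b), (c) and the
  Borel--Cantelli lemma. For the other two we apply \eqref{eq:trunc}
  with $v=\bar u$. By \eqref{eq:height}, for $s\geq1$ and every
  $\theta>0$,
  \begin{equation}
    \label{eq:tau}
    \tau_R(y)\leq\bigl(H(u_0,y)-bs/2\bigr)^+
    +\E\bigl(Z_s(y)-R+K\bigr)^++C'_\theta e^{-\theta R}.
  \end{equation}

  In case (b), take $s=\eps t$ and $R=K+\eps t$. By \eqref{eq:Z}, the
  last two terms in \eqref{eq:tau} decay faster than any exponential in
  $t$. Since $H(u_0,y)=o(\abs{y})$, for every $A$ the first term is at
  most $\abs{y}1_{\{\abs{y}>At\}}$ when $t$ is large. So its convolution
  with $G_t$ also decays faster than any exponential. Therefore
  \[
    \E\abs{u-\bar u}\bigl((1+\eps)t,x\bigr)
    =O\bigl(e^{C\eps t-(m-\lambda)t}\bigr),
  \]
  and it remains to choose $\eps$ small.

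  In case (c), let $s\to\infty$ with $t=s^{3/4}$ and $R=K+s^{2/3}$. The
  first term in \eqref{eq:trunc} tends to zero. So do the last two terms
  in \eqref{eq:tau}, by \eqref{eq:Z} and $Q(s)\leq Cs$. Since
  $H(u_0,y)=o(\abs{y}^2)$, the first term in \eqref{eq:tau} is
  eventually at most $\abs{y}^21_{\{\abs{y}>\sqrt s\}}$. Its convolution
  with $G_t$ tends to zero as well.

  In both cases $P_tg(u_0)\to\mu(g)$ for every bounded Lipschitz
  function $g$ of finitely many point values. Such functions determine
  measures on $\cX$, and the uniqueness statements follow by dominated
  convergence.
\end{proof}

We say that $\beta$ \emph{takes both signs} if its range contains a
strictly positive and a strictly negative number.

\begin{coroll}
  \label{cor:deg}
  Let $f=0$ and let $\beta$ take both signs. Then either \eqref{eq:0}
  has a constant solution, or the conclusions of
  Theorems~\ref{thm:contr} and~\ref{thm:erg} hold with $\lambda=0$.
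\end{coroll}
\begin{proof}
  The set $\beta^{-1}(0)$ is a non-empty compact interval. After adding
  a constant to $u$ we may assume that it is centered at the origin. If
  there is no constant solution, then $\sigma>0$ on this interval, hence
  on a slightly larger one $[-K,K]$. By maximality, $\beta$ takes both
  signs on $(-K,K)$. So (H) holds with $\lambda=0$.
\end{proof}

This covers noises that degenerate at the walls, such as
$\sigma(u)=(1-u^2)^+$ for the drift $u^3$ with reflection at $\pm1$. For
non-degenerate $\sigma$, the sign condition is also necessary.

\begin{thm}
  \label{thm:iff}
  Let $f=0$, $\inf\sigma>0$ and $\beta\neq\R\times\{0\}$. The following
  are equivalent:
  \begin{itemize}
  \item[\rm(a)] $\beta$ takes both signs;
  \item[\rm(b)] $P$ has an invariant probability measure on $\cX$;
  \item[\rm(c)] $P$ has exactly one invariant probability measure on
    $\cX$, and the conclusions of Theorems~\ref{thm:contr}
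    and~\ref{thm:erg} hold with $\lambda=0$ and some $m>0$.
  \end{itemize}
\end{thm}
\begin{proof}
  By Corollary~\ref{cor:deg}, (a) implies (c), which implies (b).
  Suppose that $\nu$ is an invariant measure and that (a) fails.
  Replacing $(u,W)$ by $(-u,-W)$ if necessary, we may assume that all
  values of $\beta$ are non-positive, and that $(r,s)\in\beta$ for some
  $s<0$.

  Choose a smooth non-decreasing function $\tilde\beta$ equal to $s$ on
  $(-\infty,r-2]$ and to $0$ on $[r-1,\infty)$. By (Y1) and (Y2),
  $\beta_n\leq\tilde\beta$ for large $n$. For
  $0<\eps\leq\eps_0:=\abs{s}/2$, the drift $\tilde\beta+\eps$ takes both
  signs, so it has a stationary solution $\bar u^\eps$. Its
  regularizations converge uniformly. Hence, by the comparison principle
  of \S\ref{ssec:lin} and Theorem~\ref{thm:WP}, we have
  $\bar u^\eps\geq\bar u^{\eps_0}$. For the same reason $u^\eps\leq u$,
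  whenever $u^\eps$ and $u$ are solutions for the drifts
  $\tilde\beta+\eps$ and $\beta$ with the same initial datum.

  Taking expectations in the mild equation for $\bar u^\eps$ gives
  $\E\tilde\beta(\bar u^\eps(t,x))=-\eps$. Thus
  $\P(\bar u^\eps(t,x)\leq r-2)\leq\eps/\abs{s}$. Since
  $\bar u^\eps\geq\bar u^{\eps_0}$, it follows that
  $\E(r-2-\bar u^\eps(t,x))^+\to0$, and therefore
  \begin{equation}
    \label{eq:up}
    \P\bigl(\ip{\bar u^\eps_1}{G_1}<r-3\bigr)\longrightarrow0
    \qquad\text{as }\eps\to0 .
  \end{equation}

  We show that this is incompatible with the existence of $\nu$. Choose
  $N$ such that $\nu(\ip{u^+}{G_2}>N)\leq1/2$, and start $u$ and
  $u^\eps$ from the same datum with law $\nu$. Then
  $\P(\ip{(u_t^\eps)^+}{G_2}>N)\leq1/2$ for all $t$. By
  Theorem~\ref{thm:erg}(c), $u^\eps_t-\bar u^\eps_t\to0$ in probability
  at every point. Truncating at a level $k$, and letting first
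  $t\to\infty$ and then $k\to\infty$, we obtain
  \[
    \P\bigl(\ip{(\bar u_0^\eps)^+}{G_2}\leq N\bigr)\geq1/2
    \qquad\text{for all }\eps .
  \]
  The mild equation gives
  $\ip{\bar u_1^\eps}{G_1}\leq\ip{(\bar u^\eps_0)^+}{G_2}+D_\eps+M_\eps$,
  where
  \[
    D_\eps=\int_0^1\ip[\big]{G_{2-t}}{\abs{\tilde\beta(\bar u_t^\eps)}}\,dt,
    \qquad M_\eps=\int_0^1\!\!\int G_{2-t}\,\sigma(\bar u^\eps)\,dW,
  \]
  and $\E D_\eps=\eps$. Change the measure by the exponential martingale
  $\rho$ of $-\ell\int_0^1\int G_{2-t}\,dW$. Under the new measure,
  $M_\eps$ is the sum of a martingale of conditional variance at most
  $\osig^2q(1)$ and of a term not larger than $-\ell q(2)\inf\sigma$. So
  for a large $\ell$, independent of $\eps$, the event
  $\{M_\eps\leq r-5-N\}$ has probability at least $1/2$ under the new
  measure, conditionally on $\cF_0$. As
  $\E[\rho^2|\cF_0]\leq e^{\ell^2q(1)}$, its conditional probability
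  under $\P$ is at least $e^{-\ell^2q(1)}/4$. We conclude that
  \[
    \P\bigl(\ip{\bar u_1^\eps}{G_1}\leq r-4\bigr)
    \geq e^{-\ell^2q(1)}/8-\P(D_\eps>1)\geq e^{-\ell^2q(1)}/8-\eps,
  \]
  which contradicts \eqref{eq:up}.
\end{proof}

\begin{rmk}
  Subquadratic growth is the largest class of initial data for which
  Theorem~\ref{thm:erg}(c) holds for all $\beta$. If $\beta$ is a
  bounded Lipschitz function, $f=0$ and $u_0=A\abs{x}^2$, then
  $\E u(t,0)\geq(2dA-\sup\abs{\beta})t$, which diverges for large $A$.
\end{rmk}

\begin{rmk}
  Theorem~\ref{thm:erg} applies to shallow double wells. Let
  $f(r)=\lambda\max\{-1,\min\{r,1\}\}$ and
  $\beta(r)=r^3-\lambda r+f(r)$, so that the total drift is
  $u^3-\lambda u$. If $\inf\sigma>0$, then (H) holds with $K=2$ and
  $b=1$ for all $\lambda\leq1/8$. Hence, for any given noise, the
  equation is exponentially mixing when $\lambda<\min\{m,1/8\}$. The
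  same is true for the double obstacle potential. We make no claim about
  deep wells.
\end{rmk}

\section{The Kolmogorov equation and decay of correlations}
\label{sec:kolm}
In this section we assume (H) with $\lambda<m$, and $\mu$ is the measure
of Theorem~\ref{thm:erg}. The semigroup $P$ acts on $L^1(\cX,\mu)$ as a
strongly continuous contraction semigroup, whose generator we denote by
$-L$. The resolvent equation $\kappa v+Lv=g$ is solvable for every
$\kappa>0$. The mass gap allows us to take $\kappa=0$.

\begin{thm}
  Let $g:\cX\to\R$ be a Borel function with
  $\abs{g(u)-g(u')}\leq\int\abs{u-u'}\,d\pi$ for some probability
  measure $\pi$ on $\R^d$. For $0<m'<m-\lambda$ there is $C'$,
  independent of $g$ and $\pi$, such that
  \[
    \norm{P_tg-\mu(g)}_{L^1(\mu)}\leq C'e^{-m't}.
  \]
  The equation $Lv=g-\mu(g)$ has a solution in the domain of $L$, unique
  up to an additive constant. Moreover, $\mu$ is strongly mixing.
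\end{thm}
\begin{proof}
  Let $u$, $u'$ be solutions whose initial data have law $\mu$ and are
  independent of each other and of the noise. Then
  \[
    \norm{P_tg-\mu(g)}_{L^1(\mu)}\leq\E\abs{g(u_t)-g(u'_t)}
    \leq\sup_x\E\abs{u-u'}(t,x),
  \]
  and Lemma~\ref{lm:two}(b) gives the estimate. Hence
  $v=\int_0^\infty(P_tg-\mu(g))\,dt$ converges in $L^1(\mu)$, and
  $(v-P_tv)/t\to g-\mu(g)$ as $t\to0$. Bounded Lipschitz functions of
  finitely many point values are dense in $L^p(\mu)$ for $p<\infty$.
  Therefore $P_t\phi\to\mu(\phi)$ in $L^p(\mu)$ for every
  $\phi\in L^p(\mu)$. This is strong mixing, and it implies that the
  kernel of $L$ consists of the constants.
\end{proof}

Finally, the mass is also visible in space: the correlations of $\mu$
are dominated by those of a massive linear equation driven by the same
noise.

\begin{thm}
  For all $1$-Lipschitz functions $\phi_1,\phi_2:\R\to\R$ and all
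  $x_1,x_2\in\R^d$,
  \[
    \abs[\big]{\operatorname{Cov}_\mu\bigl(\phi_1(u(x_1)),\phi_2(u(x_2))\bigr)}
    \leq C\int_0^\infty e^{-2(m-\lambda)t}\,(G_{4t}*\Gamma)(x_1-x_2)\,dt .
  \]
  In particular, if $\Gamma$ has compact support, as for space-time
  white noise, then correlations decay exponentially in $\abs{x_1-x_2}$.
\end{thm}
\begin{proof}
  We may assume that $\phi_1$ and $\phi_2$ are smooth. Let $u$ solve a
  regularized equation with the constant initial datum $r_+$, and let
  $F_i=\phi_i(u(t,x_i))$. The Malliavin derivative of $u(t,x)$ solves
  the linearized equation, so
  \[
    D_{s,y}u(t,x)=e^{\lambda(t-s)}J(s,y;t,x)\,\sigma_n(u(s,y)).
  \]
  The Clark--Ocone formula (see \cite{CKNP} for this setting) gives
  \[
    \operatorname{Cov}(F_1,F_2)=\E\int_0^t
    \ip[\big]{\E[D_sF_1|\cF_s]}{\E[D_sF_2|\cF_s]}_{\Gamma_n}\,ds .
  \]
  By the Markov property and Proposition~\ref{prop:decay},
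  \[
    \abs[\big]{\E[D_{s,y}F_i|\cF_s]}\leq
    Ce^{-(m-\lambda)(t-s)}\,G_{2(t-s)}(x_i-y)\,V(u_s,y)^{1/2}.
  \]
  By \eqref{eq:V1}, $\E V(u_s,y)\leq C$. Since $\Gamma_n\geq0$, we
  obtain
  \[
    \abs{\operatorname{Cov}(F_1,F_2)}\leq C\int_0^\infty
    e^{-2(m-\lambda)s}\,(G_{4s+2/n}*\Gamma)(x_1-x_2)\,ds .
  \]
  The integrand is at most $e^{-2(m-\lambda)s}q(2s)$. Let $n\to\infty$
  and then $t\to\infty$. The covariances converge, by
  Theorem~\ref{thm:WP}, Theorem~\ref{thm:erg}(a) and the uniform
  exponential moments.
\end{proof}

\end{document}
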